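\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Global peakons of the modified Camassa--Holm equation]{A sharp global existence theorem for peakons and antipeakons of the modified Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conservative peakons of the modified Camassa--Holm equation may collide in finite time. For positive masses, Chang and Szmigielski gave sufficient conditions on the masses and the spectrum which exclude collisions for all norming constants. We replace these by necessary and sufficient conditions, for masses of either sign. To do so we compute the exact infimum of every gap between neighbouring peakons; it depends only on the two adjacent masses and the two extreme eigenvalues. For masses of mixed sign the spectrum can be complex. We prove that, apart from an explicit resonance, a solution which never collides has real, simple spectrum of one sign and norming constants of one sign, and that it splits into pairs at large times. As applications we classify all collision-free multipeakons with masses of equal modulus, and show that $2\ln(1+\sqrt2)$ is the least initial spacing which keeps any number of equal peakons apart.
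\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The modified Camassa--Holm (mCH) equation
\begin{equation}\label{mch}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},
\end{equation}
is an integrable cubic relative of the Camassa--Holm equation \cite{CH}. It goes back to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, Olver and Rosenau \cite{OR}, and Qiao \cite{Q}. For a \emph{multipeakon}
\[
u=\sum_{j=1}^n m_je^{-|x-x_j(t)|},\qquad x_1<x_2<\dots<x_n,
\]
the product $u_x^2m$ needs a definition. Chang and Szmigielski \cite{CS} showed that the Lax pair selects the average of the one-sided limits of $u_x^2$. The masses $m_j$ are then constant, and
\begin{equation}\label{ode}
\dot x_j=2\sum_{k\ne j}m_jm_ke^{-|x_j-x_k|}+4\sum_{i<j<k}m_im_ke^{x_i-x_k}.
\end{equation}
These peakons conserve the $H^1$ norm and are called \emph{conservative}. As in \cite{CS}, a multipeakon is \emph{global} if it remains ordered for all $t\in\R$. The velocities are bounded, so any other multipeakon has a collision at a finite positive or negative time.

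For positive masses, \eqref{ode} was solved in \cite{CS} in terms of eigenvalues $0<\zeta_1<\dots<\zeta_K$, $K=\lfloor n/2\rfloor$, and positive norming constants. Global existence and asymptotic pairing were proved there under sufficient conditions on the masses and eigenvalues \cite[Sections 5.2, 6.2]{CS}. These conditions deteriorate as $n$ grows. For example, for $n=2K$ they require $\zeta_1m_1m_2>(\zeta_K/\zeta_1)^{K-1}$.

The same conditions are used in the proof of Liouville integrability \cite{CS2}. The spectral problem was later related to Frobenius--Stickelberger--Thiele polynomials \cite{CHSZ}, and the inverse spectral method was applied to $U(1)$-invariant peakon equations \cite{ACS}; see \cite{LS} for a survey. Gao \cite{G} continued conservative peakons of arbitrary sign past collisions by letting them stick together, following \cite{GL}. That construction does not determine which solutions collide. We are not aware of an earlier sharp criterion for general $n$, or of a description of the global solutions with masses of both signs.

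\begin{remark}\label{weak}
The weak peakons of Gui, Liu, Olver and Qu \cite{GLOQ} obey \eqref{ode} with an additional term $\frac23m_j^2$. If all $|m_j|$ are equal, this is a common drift. Our results for equal moduli therefore apply to those peakons too.
\end{remark}

Throughout, $n\ge2$ and the masses are arbitrary nonzero real numbers. The paper is arranged as follows.

Sections \ref{s:lax} and \ref{s:inv} set up the spectral problem and extend the inversion formulas of \cite{CS} to complex and multiple eigenvalues. The only assumption is \emph{nonresonance}: no $-1/m_j^2$ is an eigenvalue. It holds on an open set of initial data of full measure. It holds for all data if the masses have one sign or one modulus.

In Section \ref{s:rig} we prove that the spectral data of a nonresonant global solution are \emph{definite} (Theorem \ref{rigid}). For Toda flows, a link between completeness and positivity was found by Gekhtman and Shapiro \cite{GS}; see also \cite{KY}. The situation differs from that of Camassa--Holm peakons, whose spectrum is real for all signs \cite{BSS}.

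Section \ref{s:peak} contains the closed formulae, the sharp global existence theorem (Theorem \ref{sharp}) and the large time asymptotics. For positive masses and $n\ge3$ the theorem says that the solution is global for all norming constants \emph{if and only if}
\begin{equation}\label{pos1}
\zeta_1m_jm_{j+1}\ge1\qquad\text{whenever $n$ or $j$ is odd,}
\end{equation}
and, whenever $n$ and $j$ are both even,
\begin{multline}\label{pos2}
(\zeta_K-\zeta_1)\sqrt{m_jm_{j+1}}\le
\sqrt{\zeta_K(1+m_j^2\zeta_1)(1+m_{j+1}^2\zeta_1)}\\
+\sqrt{\zeta_1(1+m_j^2\zeta_K)(1+m_{j+1}^2\zeta_K)},
\end{multline}
with strict inequality in \eqref{pos2} if $n=4$.

Section \ref{s:ind} gives necessary and sufficient conditions for an \emph{individual} solution in three cases: $n=3,4$, unimodal positive masses, and masses of equal modulus. It also treats infinite trains. Appendix \ref{app} contains the lemmas on exponential polynomials used in Section \ref{s:rig}.

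\section{The Lax formalism}\label{s:lax}

Put $K=\lfloor n/2\rfloor$, $N=\lceil n/2\rceil$ and $k'=n+1-k$. Following \cite{CS}, let $h_j=m_je^{x_j}$ and $g_j=m_je^{-x_j}$. Set $\mu_j=m_j^2$ and
\[
L_j=\sum_{i\le j}h_i,\qquad R_j=\sum_{i>j}g_i,\qquad c_j=L_jR_j,\qquad a_j=h_jg_{j+1}.
\]
For ordered positions, \eqref{ode} becomes
\begin{equation}\label{chain}
\dot h_j=2(c_{j-1}+c_j)h_j,\qquad g_j=\mu_j/h_j .
\end{equation}
This system makes sense for all nonzero real $h_j$. Since $a_j=m_jm_{j+1}e^{x_j-x_{j+1}}$, the ordering condition is
\begin{equation}\label{order}
|a_j|<|m_jm_{j+1}|,\qquad 1\le j<n .
\end{equation}
We also admit \eqref{chain} with $\mu_j=-m_j^2$ for all $j$. The two versions are exchanged by the \emph{reversal}
\begin{equation}\label{rev}
(h,g,\mu,t)\mapsto(h,-g,-\mu,-t).
\end{equation}

Define polynomials in $\sigma$ by $q_0=0$, $p_0=1$ and
\[
\begin{bmatrix}q_j\\p_j\end{bmatrix}=T_j\begin{bmatrix}q_{j-1}\\p_{j-1}\end{bmatrix},
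\qquad T_j=\begin{bmatrix}\sigma&h_j\\-g_j&\sigma\end{bmatrix}.
\]
Up to powers of $\sigma$, this is the recurrence of \cite{CS} with $z=\sigma^{-2}$. The polynomial $p_j$ is monic of degree $j$ and has the parity of $j$. The polynomial $q_j$ has lower degree and the opposite parity. Expanding the product gives
\begin{equation}\label{pn}
p_n=\sum_{l=0}^K(-1)^l\sigma^{n-2l}\sum_{i_1<j_1<\dots<i_l<j_l}h_{i_1}g_{j_1}\cdots h_{i_l}g_{j_l}.
\end{equation}

\begin{lemma}[cf.\ \cite{CS}]\label{lax}
Along solutions of \eqref{chain}, $\dot p_n=0$ and $\dot q_n=2\sigma^2q_n-2\sigma L_np_n$.
\end{lemma}

\begin{proof}
Let $V_j=2\begin{bmatrix}\sigma^2+c_j&-\sigma L_j\\ \sigma R_j&-c_j\end{bmatrix}$. Multiplying out shows that $\dot T_j=V_jT_j-T_jV_{j-1}$. Since $V_0$ annihilates $(0,1)^T$, we get $(\dot q_n,\dot p_n)^T=V_n(q_n,p_n)^T$. Finally, $R_n=c_n=0$.
\end{proof}

\begin{definition}
Let $\chi$ be the monic polynomial of degree $N$ with $\chi(\sigma^2)=\sigma^{2N-n}p_n(\sigma)$. Its roots $v_1,\dots,v_N$ form the \emph{spectrum}. A solution is \emph{nonresonant} if $\chi(-\mu_j)\ne0$ for all $j$.
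\end{definition}

The nonzero $v_r$ are the reciprocals of the eigenvalues $\zeta_r$ of \cite{CS}. For odd $n$ the spectrum contains $0$. If all $a_j$ are small, then $p_n$ is close to $\sigma^n$, so the resonant data form a proper algebraic subset.

For a nonresonant solution and $0\le k\le n$, define a real linear functional on polynomials by
\[
\Lambda_k(\xi)=\frac1{2\pi i}\oint\frac{\xi\,q_n}{p_n\Pi_k}\,d\sigma,\qquad
\Pi_k=\prod_{i=1}^k(\sigma^2+\mu_{i'}).
\]
The contour encloses the zeros of $p_n$ and none of those of $\Pi_k$. Put $f_k(t)=\Lambda_k(1)$ and $D=\frac12\frac{d}{dt}$. By parity, $\Lambda_k$ vanishes on odd polynomials. By Lemma \ref{lax},
\begin{equation}\label{mom}
\Lambda_k(\sigma^{2i})=D^if_k,\qquad (D+\mu_{k'})f_k=f_{k-1},\qquad \chi(D)f_k=0 .
\end{equation}
The reversal \eqref{rev} changes the signs of the $v_r$ and the $a_j$. Since $f_0=L_n$, it replaces $f_k(t)$ by $(-1)^kf_k(-t)$.

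For a function $F$ we write
\[
\Hk_l(F)=(D^{i+j}F)_{i,j=0}^{l-1},\qquad H_l(F)=\det\Hk_l(F),\qquad H_0=1.
\]
On polynomials of degree less than $k$, the quadratic form $\Lambda_k(\xi^2)$ has the matrix
\begin{equation}\label{blocks}
G_k=\Hk_{\lceil k/2\rceil}(f_k)\oplus\Hk_{\lfloor k/2\rfloor}(Df_k).
\end{equation}

If the spectrum is simple, then $f_1=\sum_r\omega_re^{2v_rt}$. We call the $\omega_r$ \emph{norming constants}. For $k\ge1$ and $p=0,1$, the Cauchy--Binet formula gives
\begin{equation}\label{heine}
H_l(D^pf_k)=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=l}}\Delta_I^2\prod_{r\in I}
\frac{v_r^p\,\omega_re^{2v_rt}}{\prod_{i=2}^k(v_r+\mu_{i'})},
\end{equation}
where $\Delta_I$ is the Vandermonde determinant of $(v_r)_{r\in I}$.

\section{Inverse problem}\label{s:inv}

For positive masses, formulas \eqref{inv} below are those of \cite{CS}, written with Hankel determinants. We need a proof that uses no positivity.

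\begin{theorem}\label{inverse}
For a nonresonant solution of \eqref{chain}, the matrices $G_1,\dots,G_n$ are invertible as long as the solution exists. Put
\[
y_{2l}=\frac{H_l(Df_{2l})}{H_l(f_{2l})},\qquad y_{2l+1}=\frac{H_{l+1}(f_{2l+1})}{H_l(Df_{2l+1})}.
\]
Then
\begin{equation}\label{inv}
h_{k'}=\begin{cases}\mu_{k'}\,y_ky_{k-1},&k\text{ odd},\\ y_ky_{k-1},&k\text{ even}.\end{cases}
\end{equation}
Consequently, with $k=n-j$,
\begin{equation}\label{gap}
a_j=\begin{cases}y_{k+1}/y_{k-1},&k\text{ odd},\\ \mu_j\mu_{j+1}\,y_{k+1}/y_{k-1},&k\text{ even}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $j=n-k$, and let $(-B_k,A_k)$ be the second row of $T_n\cdots T_{j+1}$. Thus $A_0=1$, $B_0=0$ and
\begin{equation}\label{AB}
A_k=\sigma A_{k-1}-h_{k'}B_{k-1},\qquad B_k=\sigma B_{k-1}+g_{k'}A_{k-1}.
\end{equation}
Here $A_k$ is monic of degree $k$ and has the parity of $k$, while $B_k$ has lower degree and the opposite parity. The product $T_n\cdots T_{j+1}$ has determinant $\Pi_k$. Applying its adjugate to $(q_n,p_n)^T$ gives $\Pi_kq_j\equiv A_kq_n$ and $\Pi_kp_j\equiv B_kq_n$ modulo $p_n$. Hence
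\begin{equation}\label{second}
\Lambda_k(\xi A_k)=\frac1{2\pi i}\oint\frac{\xi q_j}{p_n}\,d\sigma,\qquad
\Lambda_k(\xi B_k)=\frac1{2\pi i}\oint\frac{\xi p_j}{p_n}\,d\sigma .
\end{equation}
Expanding at infinity, we obtain
\begin{equation}\label{orth}
\Lambda_k(\sigma^iA_k)=0,\qquad\Lambda_k(\sigma^iB_k)=\delta_{i,k-1},\qquad 0\le i<k .
\end{equation}

Suppose $G_k$ is singular. Then some monic $C$ of degree $d<k$ satisfies $\Lambda_k(\sigma^iC)=0$ for $i<k$. By \eqref{orth}, $\Lambda_k(\sigma^iA_kC)=0$ for $i<k-d$. Using these relations in turn, we find $\Lambda_k(\sigma^iC)=0$ for all $i<2k-d$. Therefore $\Lambda_k(\sigma^{k-1-d}B_kC)=0$. But this number equals $1$ by \eqref{orth}, a contradiction.

Cramer's rule applied to \eqref{orth} now gives
\[
A_{2l}(0)=(-1)^ly_{2l},\qquad B_{2l+1}(0)=(-1)^l/y_{2l+1}.
\]
Setting $\sigma=0$ in \eqref{AB} yields \eqref{inv}, and \eqref{gap} follows.
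\end{proof}

The \emph{order} of an exponential polynomial $F$ is the degree of its minimal polynomial, the monic polynomial of least degree in $D$ that annihilates $F$. The roots of that polynomial are the \emph{exponents} of $F$.

\begin{corollary}\label{orders}
Each $f_k$ has minimal polynomial $\chi$, and each $Df_k$ has order $K$. In particular $\chi(0)\ne0$ for even $n$.
\end{corollary}

\begin{proof}
For $k=n$ this follows from $H_N(f_n)H_K(Df_n)\ne0$. For the other $k$, use \eqref{mom} and the fact that each $D+\mu_j$ is invertible on $\ker\chi(D)$.
\end{proof}

\begin{corollary}\label{onto}
Let $v_1,\dots,v_N$ be distinct real numbers, different from all $-\mu_j$, with one of them zero if $n$ is odd. Let $\omega\in\R^N$. If the determinants $\det G_k$ computed from \eqref{heine} never vanish, then \eqref{inv} defines a solution of \eqref{chain} on $\R$ with spectral data $(v,\omega)$.
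\end{corollary}

\begin{proof}
The $n$ free coefficients of $p_n$ and $q_n$ are rational functions of $h\in\R^n$. On the nonresonant set, Theorem \ref{inverse} provides a rational left inverse of this map. So the map has invertible differential there, and its image has interior points. By the identity principle, the left inverse is a right inverse wherever it is defined and has nonzero components.

Apply this for each $t$ to
\[
\chi(s)=\prod_r(s-v_r),\qquad \frac{q_n}{p_n}=\sum_r(v_r+\mu_n)\,\omega_re^{2v_rt}\frac{\sigma}{\sigma^2-v_r}.
\]
By Lemma \ref{lax} and Theorem \ref{inverse}, the resulting curve $h(t)$ agrees with the local solution of \eqref{chain} through each of its points.
\end{proof}

\section{Spectral data of global solutions}\label{s:rig}

\begin{definition}
Spectral data are \emph{definite} if the following hold.
\begin{itemize}
\item[(D1)] The $v_r$ are real, $|v_1|>\dots>|v_N|$, and $v_N=0$ exactly when $n$ is odd. The nonzero $v_r$ have a common sign $\varepsilon$.
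\item[(D2)] All $v_r+\mu_j$ are nonzero. For $1<j<n$, the sign $\eta_j$ of $v_r+\mu_j$ does not depend on $r$.
\item[(D3)] The $\omega_r$ are nonzero and have a common sign.
\end{itemize}
\end{definition}

These conditions are invariant under \eqref{rev}. For positive masses they always hold, by \cite[Theorem 3.1]{CS}. In the notation of that paper, $\omega_r=b_r/(1+m_n^2\zeta_r)$ for $r\le K$, and $\omega_N=c/m_n^2$ for odd $n$. For mixed signs they can fail. For instance, masses $(1,1,-1,-1)$ with equal outer gaps and a large middle gap have nonreal spectrum, by \eqref{pn}.

\begin{theorem}\label{rigid}
Let a nonresonant solution of \eqref{chain} exist for all $t\in\R$. If $n$ is odd, assume also that \eqref{order} holds for all $t$. Then its spectral data are definite. In particular this holds for every nonresonant global multipeakon.
\end{theorem}

\begin{proof}
The case $n=2$ is immediate, so let $n\ge3$. By Theorem \ref{inverse}, every $G_k(t)$ is invertible for all $t$. We prove the following statement for $2\le k\le n-1$, by induction.
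\begin{itemize}
\item[$(S_k)$] $G_k(t)$ is definite for all $t$, and $\re v+\mu_{k'}$ has the same strict sign for all roots $v$ of $\chi$.
\end{itemize}

\emph{Step 1: the base case.} Neither $f_2$ nor $Df_2$ vanishes. After applying \eqref{rev} if necessary, $f_2Df_2>0$. Then $f_2$ has a finite limit at $-\infty$. Hence all roots of $\chi$ have positive real part, except for a simple root $0$ when $n$ is odd. The matrix $G_2$ is definite. Since $f_1$ does not vanish, Lemma \ref{A2} with $l=1$ and $F=f_2$ completes the proof of $(S_2)$.

\emph{Step 2: the induction step.} Assume $(S_k)$ with $k\le n-2$, and put $\nu=\mu_{(k+1)'}$. Apply Lemma \ref{A2} with
\[
F=f_{k+1},\quad l=\tfrac{k+1}2<N\quad(k\text{ odd}),\qquad
F=Df_{k+1},\quad l=\tfrac k2<K\quad(k\text{ even}).
\]
Its hypotheses hold because $\Hk_l((D+\nu)F)$ is a block of $G_k$ and $\Hk_l(F)$ is a block of $G_{k+1}$. We conclude that $\re v+\nu$ has one strict sign on all roots of $\chi$, unless
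\begin{equation}\label{light}
n\text{ is odd},\qquad k=2l,\qquad 0<-\nu<\re v\ \text{ for all roots }v\ne0 .
\end{equation}
This case is excluded in Step 4.

By \eqref{conv}, the form $\Lambda_{k+1}(\xi^2)$ is then definite on polynomials of degree less than $k$. Passing to $G_{k+1}$ enlarges one of its two blocks by one row and column. The enlarged block is invertible for all $t$, so it is definite by Lemma \ref{A3}. This proves $(S_{k+1})$.

\emph{Step 3: conclusion.} By Corollary \ref{orders}, $H_N(f_{n-1})$ and $H_K(Df_{n-1})$ are Wronskians of fundamental systems, so they never vanish. By $(S_{n-1})$ and Lemma \ref{A3}, the form $\Lambda_{n-1}(\xi^2)$ is definite on $\R[\sigma]/(p_n)$.

Multiplication by $\sigma$ is symmetric for this form and has minimal polynomial $p_n$. Thus $p_n$ has real simple zeros, and $\pm\Lambda_{n-1}$ is a positive measure charging each of them. This gives (D1). The statements $(S_k)$ give (D2). Since the coefficients of $f_{n-1}$ have one sign, (D3) follows from (D2) and \eqref{mom}. The proof is now complete for even $n$.

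\emph{Step 4: exclusion of \eqref{light}.} We first show that the spectrum is real. For $i<j$ we have $h_ig_j=a_i\cdots a_{j-1}/(\mu_{i+1}\cdots\mu_{j-1})$. Hence the $a_j$ obey a closed polynomial system,
\[
\dot a_j=2a_j(c_{j-1}-c_{j+1}),
\]
and $p_n$ is a polynomial in them. Where some $a_j$ vanishes, the system splits into two independent ones, and $p_n$ factors accordingly by \eqref{pn}.

By \eqref{order}, $a(t)$ is bounded. So it has a limit point as $t\to-\infty$, and the orbit of this point is bounded and defined on $\R$. On that orbit $a_{n-1}=0$, because $a_{n-1}=Df_2/f_2\to0$. Cut the orbit into blocks at all its vanishing $a_j$. The last block is a single particle, which accounts for the simple zero $\sigma=0$ of $p_n$. Every other block therefore has even size. Each defines a nonresonant solution of \eqref{chain} on $\R$, and so has real spectrum by the even case.

We may thus list the roots with multiplicity as $v_1\ge\dots\ge v_K>v_{K+1}=0$. Note that $l+1\le K$. Replacing $(h,g)$ by $(-h,-g)$ if necessary, we may assume $G_{2l}>0$.

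Let $\kappa_1,\dots,\kappa_{K+1}$ be the signs attached to $f_{2l+1}$ in Lemma \ref{A4}. By \eqref{light} and \eqref{conv}, $\Hk_l(Df_{2l+1})>0$. Hence
\[
\kappa_1=\dots=\kappa_l=1,\qquad\kappa_{K-l+1}=\dots=\kappa_K=1 .
\]
The constant term of $f_{2l}$ is its limit at $-\infty$, so it is positive. As $\nu<0$, this gives $\kappa_{K+1}=-1$. Thus $\Hk_{l+1}(f_{2l+1})$ has exactly one negative eigenvalue near $-\infty$. It is always invertible, so the same holds near $+\infty$. Therefore $\kappa_{l+1}=-1$, and consequently $l+1\le K-l$.

Put $b=-\mu_{(2l+2)'}>0$. By \eqref{gap} and Lemma \ref{A4},
\[
a_{n-2l-1}=y_{2l+2}/y_{2l}\to v_{l+1}\qquad(t\to+\infty).
\]
Then \eqref{order} and \eqref{light} give $v_{l+1}^2\le|\nu|b<v_{l+1}b$, so $b>v_{l+1}$.

The signs attached to $Df_{2l+2}$ are $\tilde\kappa_r=\kappa_r\sgn(v_r-b)$, $r\le K$. So $\tilde\kappa_{l+1}=1$, while the last $l$ signs are negative. Looking at $-\infty$, we see that the invertible matrix $\Hk_{l+1}(Df_{2l+2})$ has at most one positive eigenvalue. Looking at $+\infty$, we then get $\tilde\kappa_1=-1$, that is, $b>v_1$.

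Now \eqref{conv} gives $\Hk_l(Df_{2l+2})<0$, and Lemma \ref{A3} gives $\Hk_{l+1}(Df_{2l+2})<0$. This contradicts $\tilde\kappa_{l+1}=1$.
\end{proof}

\begin{example}\label{res}
Nonresonance cannot be omitted. For masses $(2,-1,2)$ at positions $(-\ln2,0,\ln2)$ we have $c_1=c_2=0$. This is a stationary, hence global, solution. Its spectrum is $\{-1,0\}$, which contains $-m_2^2$.
\end{example}

\section{Multipeakons}\label{s:peak}

In the statements of this section $\mu_j=m_j^2$. In the proofs we use \eqref{rev} to arrange $\varepsilon=1$, so the $\mu_j$ may then all be negative.

\subsection{Closed formulae}

\begin{definition}
A list $v=(v_1,\dots,v_N)$ is \emph{admissible} for given masses if it satisfies (D1), (D2) and
\begin{equation}\label{signs}
\sgn(m_jm_{j+1})=\begin{cases}\varepsilon\,\eta_j\eta_{j+1},&n\text{ and }j\text{ both even},\\ \varepsilon,&\text{otherwise}.\end{cases}
\end{equation}
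\end{definition}

If $\varepsilon=1$, this says that all masses have one sign. If $\varepsilon=-1$, each interior $m_j^2$ lies outside $[|v_N|,|v_1|]$, and the signs alternate with one exception: for even $n$ and $j$, the masses $m_j,m_{j+1}$ have the same sign when their squares lie on opposite sides of that interval.

\begin{theorem}\label{closed}
Let $v$ be admissible, and let all $\omega_r$ have the sign of $m_n$. Then \eqref{heine} and \eqref{inv} define a solution of \eqref{chain} on $\R$ with real positions
\[
x_j(t)=\ln\big(h_j(t)/m_j\big).
\]
It is a multipeakon solution of \eqref{ode} on every time interval where \eqref{order} holds. Every nonresonant global multipeakon arises in this way, and so does every multipeakon with masses of one sign.
\end{theorem}

\begin{proof}
Take any definite data with $\varepsilon=1$. For $k<n$ the coefficients of $f_k$ have a common sign $s_k$, and $s_k=\eta_{k'}s_{k-1}$ for $k\ge2$. So for each block of $G_k$ the nonzero terms of \eqref{heine} have one sign, and there is at least one such term. For $k=n$ there is exactly one. Hence Corollary \ref{onto} applies.

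Moreover, $y_k>0$ for even $k$, and $\sgn y_k=s_k$ for odd $k<n$. If $n$ is odd, then for every odd $k\le n$ the sign of $y_k$ is that of the constant term of $f_k$. This sign is the same for all odd $k$, since the $\mu_j$ have one sign. By \eqref{gap}, and after undoing the reversal, $\sgn a_j$ equals the right side of \eqref{signs}. Also $g_n=1/f_1$.

It follows that all $h_j/m_j$ are positive exactly when \eqref{signs} holds and $\sgn\omega_r=\sgn m_n$. The last assertion now follows from Theorem \ref{rigid} and \cite[Theorem 3.1]{CS}.
\end{proof}

We denote by $\M(v)$ the family of solutions in Theorem \ref{closed}. It is parametrized by $(|\omega_r|)\in(0,\infty)^N$.

\subsection{Global existence}

For admissible $v$, put $P_j(s)=(s+m_j^2)(s+m_{j+1}^2)$ and
\begin{equation}\label{rho}
\rho_j=\begin{cases}
\dfrac{|m_jm_{j+1}|\,(v_1-v_N)^2}{\big(\sqrt{|v_1P_j(v_N)|}+\sqrt{|v_NP_j(v_1)|}\big)^2},&n\text{ and }j\text{ both even},\\[3ex]
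\dfrac{|v_1|}{|m_jm_{j+1}|},&\text{otherwise}.
\end{cases}
\end{equation}

\begin{theorem}\label{sharp}
Let $v$ be admissible. For $1\le j<n$,
\[
\inf\,\big(x_{j+1}(t)-x_j(t)\big)=-\ln\rho_j ,
\]
where the infimum is over all solutions in $\M(v)$ and all $t$. It is attained if and only if $(n,j)=(2,1)$ or $(4,2)$.

Consequently, all members of $\M(v)$ are global multipeakons if and only if
\begin{equation}\label{crit}
\rho_j\le1\ \text{ for all }j,\quad\text{with strict inequality if }(n,j)=(2,1)\text{ or }(4,2).
\end{equation}
\end{theorem}

For positive masses and $n\ge3$, substituting $v_r=1/\zeta_r$ turns \eqref{crit} into \eqref{pos1} and \eqref{pos2}.

The proof rests on a representation of $a_j$ in which only two of the masses appear.

\begin{lemma}\label{cut}
Let the data be definite with $\varepsilon=1$. Fix $t$ and $j<n$, and put $k=n-j$. There are $\beta>0$ and probability measures $\alpha,\gamma$ on $[0,v_1)$ such that the functions
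\[
\varphi(s)=\int\frac{s\,d\alpha(X)}{s-X},\qquad\psi(s)=\int\frac{s\,d\gamma(Y)}{s-Y}
\]
satisfy
\begin{equation}\label{two}
a_j=\beta\,\varphi(-\mu_j)\,\psi(-\mu_{j+1}),\qquad \beta\,\varphi(v_1)\psi(v_1)=v_1 .
\end{equation}
For even $n$, also $\beta\varphi(v_N)\psi(v_N)=v_N$.

The measure $\alpha$ has $\lceil j/2\rceil$ atoms, and has one at $0$ exactly when $j$ is odd. The nonzero atoms of $\alpha$ and the nonzero zeros of $\varphi$ lie in $(v_N,v_1)$. The same holds for $\gamma$ and $\psi$, with $k$ in place of $j$.
\end{lemma}

\begin{proof}
Up to sign, $\Lambda_k$ is a positive even measure on the $n$ zeros of $p_n$. Its monic orthogonal polynomials satisfy
\[
\pi_{i+1}=\sigma\pi_i-\beta_i\pi_{i-1},\qquad\beta_i=\Lambda_k(\pi_i^2)/\Lambda_k(\pi_{i-1}^2)>0,\qquad\pi_n=p_n .
\]
They are the characteristic polynomials of the leading blocks of an $n\times n$ Jacobi matrix with zero diagonal. Let $\tilde\pi_i$ be that of the trailing $i\times i$ block. Expansion of the determinant, and Cramer's rule for the first column of the resolvent, give
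\begin{equation}\label{jac}
p_n=\pi_k\tilde\pi_j-\beta_k\pi_{k-1}\tilde\pi_{j-1},\qquad
\Lambda_k\Big(\frac{\pi_i}{\sigma-\cdot}\Big)=\Lambda_k(\pi_i^2)\frac{\tilde\pi_{n-i-1}(\sigma)}{p_n(\sigma)} .
\end{equation}
By \eqref{orth}, $A_k=\pi_k$ and $B_k=\pi_{k-1}/\Lambda_k(\pi_{k-1}^2)$. Comparing \eqref{second} with \eqref{jac} gives
\begin{equation}\label{left}
q_j=\Lambda_k(\pi_k^2)\,\tilde\pi_{j-1},\qquad p_j=\tilde\pi_j .
\end{equation}

Put $\beta=\beta_k$, $\varphi(\sigma^2)=\sigma\tilde\pi_{j-1}/\tilde\pi_j$ and $\psi(\sigma^2)=\sigma\pi_{k-1}/\pi_k$. The integral representations are the usual partial fraction expansions. For $i<n$, the zeros of $\pi_i$ lie strictly between the extreme zeros of $p_n$, and a zero of $p_n$ lies strictly between any two of them \cite[\S3.3]{Sz}. The same is true of $\tilde\pi_i$. All these zero sets are symmetric about $0$, so the squares of the nonzero zeros lie in $(v_N,v_1)$. The identities at $v_1$ and $v_N$ now follow from \eqref{jac}.

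Finally, the recurrences give $\sigma q_j=h_jp_j$ when $\sigma^2=-\mu_j$, and $\sigma B_k=g_{j+1}A_k$ when $\sigma^2=-\mu_{j+1}$. Consecutive orthogonal polynomials have no common zero. Hence
\[
h_j=\Lambda_k(\pi_k^2)\,\varphi(-\mu_j),\qquad g_{j+1}=\psi(-\mu_{j+1})/\Lambda_k(\pi_{k-1}^2),
\]
and the product of these is the formula for $a_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Arrange $\varepsilon=1$ and write $P(s)=(s+\mu_j)(s+\mu_{j+1})$. We must show that $\sup|a_j|=|m_jm_{j+1}|\rho_j$.

\emph{Upper bound when $n$ or $j$ is odd.} Let $s=-\mu_j$. We claim that
\[
0<\varphi(s)\le\varphi(v_1),\quad\text{with strict inequality if }j\ge2 .
\]
For $j=1$ we have $\varphi\equiv1$. For $j\ge2$, (D2) gives $s\notin[v_N,v_1]$, and $\alpha$ has a nonzero atom.

If $s<0$ or $s>v_1$, then $0<s/(s-X)\le v_1/(v_1-X)$ on the support of $\alpha$, strictly for $X>0$. If $0<s<v_N$, then $n$ is even and $j$ is odd. In that case $\varphi$ is a ratio of monic polynomials of equal degree with all zeros in $(v_N,v_1)$, so $\varphi(s)>0$. Also $s/(s-X)\le1$ on the support, so $\varphi(s)\le1<\varphi(v_1)$. This proves the claim.

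The same argument applies to $\psi(-\mu_{j+1})$. By \eqref{two}, $0<a_j\le v_1$, with equality exactly when $n=2$.

\emph{Upper bound when $n$ and $j$ are even.} Now $\alpha$ and $\gamma$ are supported in $(v_N,v_1)$. Let $Z$ and $\bar X$ be the total mass and the mean of the measure
\[
d\tilde\alpha=\frac{d\alpha(X)}{(v_1-X)(X-v_N)},
\]
and put $\theta=(v_1-\bar X)/(\bar X-v_N)$. Define $Z'$, $\bar Y$, $\theta'$ from $\gamma$ in the same way. Then $\varphi(v_1)=v_1Z(\bar X-v_N)$ and $\varphi(v_N)=-v_NZ(v_1-\bar X)$. The identities of Lemma \ref{cut} at $v_1$ and $v_N$ become
\begin{equation}\label{ends}
\beta ZZ'v_1(\bar X-v_N)(\bar Y-v_N)=1=\beta ZZ'v_N(v_1-\bar X)(v_1-\bar Y).
\end{equation}
In particular $\theta\theta'=v_1/v_N$.

By (D2), the functions $\ell(X)=|X+\mu_j|$ and $\hat\ell(X)=|X+\mu_{j+1}|$ are affine and positive on $[v_N,v_1]$. Therefore
\[
\frac{(v_1-X)(X-v_N)}{\ell(X)}=\ell(v_1)+\ell(v_N)-\ell(X)-\frac{\ell(v_1)\ell(v_N)}{\ell(X)}
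\]
is strictly concave there. Jensen's inequality for $\tilde\alpha$ gives
\[
|\varphi(-\mu_j)|\le|\mu_j|Z\,\frac{(v_1-\bar X)(\bar X-v_N)}{\ell(\bar X)}
=\frac{|\mu_j|Z(v_1-\bar X)(v_1-v_N)}{\ell(v_1)+\theta\ell(v_N)} .
\]
Multiply this by the corresponding bound for $\psi$. Using \eqref{two} and \eqref{ends}, and then the Cauchy--Schwarz inequality, we get
\begin{align*}
|a_j|&\le\frac{\mu_j\mu_{j+1}(v_1-v_N)^2}{v_N\big(\ell(v_1)+\theta\ell(v_N)\big)\big(\hat\ell(v_1)+\theta'\hat\ell(v_N)\big)}\\
&\le\frac{\mu_j\mu_{j+1}(v_1-v_N)^2}{\big(\sqrt{v_N|P(v_1)|}+\sqrt{v_1|P(v_N)|}\big)^2}.
\end{align*}
This is the required bound. If $n\ge6$, one of $\alpha,\gamma$ has at least two atoms, so Jensen's inequality is strict.

\emph{Sharpness.} Set $t=0$ and $k=n-j$. Choose disjoint index sets $I$ and $J$. Multiply $\omega_r$ by $\lambda$ for $r\in I$, keep it fixed for $r\in J$, divide it by $\lambda$ otherwise, and let $\lambda\to\infty$. The limits below are read off from \eqref{heine} and \eqref{gap}.

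If $k=2l-1$, take $J=\{1\}$ and $I\subset\{2,\dots,K\}$ with $|I|=l-1$. Writing $v_I=\prod_{r\in I}v_r$, we have $y_{k-1}\to v_I$ and $y_{k+1}\to v_1v_I$. So $a_j\to v_1$.

If $k=2l$, take $J=\{1,N\}$ and $I\subset\{2,\dots,N-1\}$ with $|I|=l-1$. For $r\in J$, let $U_r$ be the coefficient of $e^{2v_rt}$ in $f_{k+1}$, multiplied by $\prod_{i\in I}(v_r-v_i)^2$. Then
\[
y_{k-1}\to\frac{P(v_1)U_1+P(v_N)U_N}{v_I},\qquad
y_{k+1}\to\frac{(v_1-v_N)^2U_1U_N}{v_I(v_1U_1+v_NU_N)},
\]
and hence
\[
a_j\to\frac{\mu_j\mu_{j+1}(v_1-v_N)^2\,U_1U_N}{(v_1U_1+v_NU_N)\big(P(v_1)U_1+P(v_N)U_N\big)} .
\]
For odd $n$ we have $v_N=0$, and this limit tends to $v_1$ as $U_1/U_N\to0$. For even $n$ the ratio $U_1/U_N$ is an arbitrary positive number, and the choice
\[
(U_1/U_N)^2=\frac{v_NP(v_N)}{v_1P(v_1)}
\]
gives the upper bound in modulus. If $n=4$ no limit is needed, so the bound is attained.
\end{proof}

\begin{example}
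Take masses $(10,-1,-3,3)$ and $v=(-5,-4)$. Then $\varepsilon=\eta_2=-1$ and $\eta_3=1$, so $v$ is admissible. We find $\rho_1=\frac12$, $\rho_2=3/(8+5\sqrt3)^2$ and $\rho_3=\frac59$. All solutions in $\M(v)$ are global, although the signs neither agree nor alternate.
\end{example}

\subsection{Large time peakon asymptotics}

\begin{theorem}\label{asym}
Consider a member of $\M(v)$, for instance any nonresonant global multipeakon. In each of the limits $t\to\pm\infty$, the particles split into $K$ pairs with consecutive labels, one for each $v_r\ne0$. If $n$ is odd, the remaining particle tends to a finite position. For some $\delta>0$, the pair $(j,j+1)$ belonging to $v_r$ satisfies
\[
x_j=2v_rt+\mathrm{const}+O(e^{-\delta|t|}),\qquad
x_{j+1}-x_j=\ln\frac{m_jm_{j+1}}{v_r}+O(e^{-\delta|t|}).
\]
Here $j=n+1-2r$ as $\varepsilon t\to+\infty$, and $j=2r-1$ as $\varepsilon t\to-\infty$.
\end{theorem}

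\begin{proof}
Let $\varepsilon=1$. As in \cite{CS}, each sum \eqref{heine} has a single dominant term, with exponentially small relative error.

As $t\to+\infty$, we get $y_{2r}\to v_1\cdots v_r$ and $y_{2r-1}\sim C_re^{2v_rt}$ with $C_r\ne0$. For even $n$ and $t\to-\infty$, the same holds with the $v_r$ listed in reverse order. For odd $n$ and $t\to-\infty$, we get $y_{2l}\sim C_l'e^{2v_{K+1-l}t}$ with $C_l'\neq0$. In that case $y_{2l+1}$ tends to $v_{K+1-l}\cdots v_K$ times the constant term of $f_{2l+1}$. Substitution in \eqref{inv} and \eqref{gap} gives the result.
\end{proof}

Thus either all pairs consist of masses of equal sign and move to the right, or all are peakon--antipeakon pairs and move to the left. A nonresonant global solution never contains both kinds.

\section{Criteria for individual solutions}\label{s:ind}

By Theorem \ref{closed}, a nonresonant multipeakon is global exactly when it belongs to some $\M(v)$ and the explicit functions \eqref{gap} satisfy \eqref{order} for all $t$. In the following cases the last condition depends only on the spectrum.

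\begin{corollary}\label{small}
For $n=3,4$, a nonresonant multipeakon is global if and only if its spectral data are definite and \eqref{crit} holds.
\end{corollary}

\begin{proof}
Definiteness is necessary by Theorem \ref{rigid}. By the proof of Theorem \ref{closed}, it places the solution in $\M(v)$. Since $N=2$, the gaps depend only on $(\omega_1/\omega_2)e^{2(v_1-v_2)t}$. This ratio takes every positive value along a single orbit, so Theorem \ref{sharp} applies to that orbit.
\end{proof}

\begin{corollary}\label{unimodal}
Let $n\ge3$ and all $m_j>0$. A multipeakon with
\begin{equation}\label{simple}
\zeta_1\min_jm_jm_{j+1}\ge1
\end{equation}
is global, and satisfies $x_{j+1}-x_j>\ln(\zeta_1m_jm_{j+1})$ at all times. If the minimum is attained at $j=1$ or $j=n-1$, then \eqref{simple} is also necessary, for each individual solution. This covers equal, monotone and unimodal masses.
\end{corollary}

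\begin{proof}
Since $P_j(v_N)\ge m_j^2m_{j+1}^2$, formula \eqref{rho} gives $\rho_j\le v_1/(m_jm_{j+1})$, strictly when $n$ and $j$ are even. So sufficiency follows from Theorem \ref{sharp}. By Theorem \ref{asym}, the first gap tends to $\ln(\zeta_1m_1m_2)$ as $t\to-\infty$, and the last gap tends to $\ln(\zeta_1m_{n-1}m_n)$ as $t\to+\infty$. For a global solution both limits are nonnegative.
\end{proof}

\begin{corollary}\label{equal}
Let $n\ge3$ and $|m_1|=\dots=|m_n|=m_0$. A multipeakon is global if and only if either the signs of the masses alternate, or all signs agree and $\zeta_1m_0^2\ge1$.
\end{corollary}

\begin{proof}
At $\sigma=im_0$ we have $\sigma q_j=h_jp_j$ for all $j$. Hence $p_{j+1}=\sigma(1+a_j/m_0^2)p_j$, and
\[
p_n(im_0)=(im_0)^n\prod_{j<n}(1+a_j/m_0^2).
\]
By \eqref{order} this is nonzero, so every multipeakon is nonresonant.

If the signs alternate, the factors $1+a_j/m_0^2$ lie in $(0,1)$ and their product is conserved. The gaps are then bounded away from zero, and the solution is global. Conversely, a global solution satisfies \eqref{signs} with all $\eta_j$ equal. So its signs either alternate or agree, and in the second case Corollary \ref{unimodal} applies to $\pm u$.
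\end{proof}

Condition \eqref{simple} is uniform in $n$. This leads to a criterion in terms of the initial positions.

\begin{corollary}\label{spacing}
Let $0<m_-\le m_j\le m_+$ and $x_{j+1}(0)-x_j(0)\ge d>0$ for all $j$. Put
\[
d_*=2\ln\Big(\frac{m_-}{m_+}\sinh\frac d2\Big).
\]
\begin{enumerate}
\item If $d_*\ge0$, the multipeakon is global and all its gaps always exceed $d_*$.
\item For equal masses, $d_*\ge0$ means $d\ge2\ln(1+\sqrt2)$. For any smaller $d$, sufficiently many equal peakons with spacing $d$ collide at a finite positive time.
\item If $d_*>0$, the infinite system \eqref{ode} with $j\in\mathbf Z$ has a solution on $\R$ with these initial data and all gaps at least $d_*$. It is unique among solutions whose gaps are bounded away from zero.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\sigma>0$ write $(e^{-x_j}q_j,p_j)$ as a positive multiple of $(\sin\vartheta_j,\cos\vartheta_j)$. Then $\vartheta_1=\arctan(m_1/\sigma)$ and, as long as $\vartheta_{j-1}<\pi/2$,
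\[
\vartheta_j=\arctan\big(e^{x_{j-1}-x_j}\tan\vartheta_{j-1}\big)+\arctan(m_j/\sigma).
\]
On $[0,\pi/2)$ the function $\vartheta-\arctan(e^{-d}\tan\vartheta)$ has maximum $\arctan\sinh(d/2)$, attained at $\vartheta_*=\arctan e^{d/2}$.

(1) If $\sigma\ge m_+/\sinh(d/2)$, induction gives $\vartheta_j\le\vartheta_*$ for all $j$ at $t=0$. So $p_n(\sigma)>0$. Hence $v_1<m_+^2/\sinh^2(d/2)$. Corollary \ref{unimodal} now applies, or Theorem \ref{sharp} if $n=2$.

(2) Let all masses equal $m_0$, let $\sinh(d/2)<1$, and take $\sigma=m_0$. Each step increases $\vartheta_j$ by at least $\pi/4-\arctan\sinh(d/2)>0$, and by at most $\pi/4$. So $p_j(m_0)\le0$ for some $j$ depending only on $d$, and $p_j$ has a zero in $[m_0,\infty)$. For $n>j$, \eqref{left} shows that the zeros of $p_j$ are less than $\sqrt{v_1}$. Thus $v_1>m_0^2$, and a collision occurs by Corollary \ref{unimodal}. The symmetry $(x,t)\mapsto(-x,-t)$ shows that one occurs in each time direction.

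(3) By (1), the truncations to $|j|\le n$ have all gaps greater than $d_*$. On sequences with gaps at least a fixed positive number, the sums in \eqref{ode} are dominated by geometric series. The vector field is therefore bounded there, and Lipschitz for the supremum norm. Existence follows from the Arzel\`a--Ascoli theorem and dominated convergence. Uniqueness follows from Gronwall's inequality.
\end{proof}

\begin{remark}
Suppose that \eqref{crit} fails and that some member of $\M(v)$ is ordered at $t=0$. Then some such member collides in finite time, except possibly when $n=2j$ with $j$ odd and $v_{(j+1)/2}=m_jm_{j+1}$.

Indeed, if no such member collides, the ordered data form a proper, open, flow-invariant subset of the connected set $\M(v)$. Its boundary is nonempty and invariant. By analyticity, one gap vanishes identically along a boundary orbit. Theorem \ref{asym} allows this only in the stated case.
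\end{remark}

\begin{remark}
Two questions are not settled here. One is the classification of resonant global solutions such as Example \ref{res}. The other is a closed description, for $n\ge5$ and general masses, of the norming constants which still give global solutions when \eqref{crit} fails.
\end{remark}

\appendix
\section{Hankel matrices of exponential polynomials}\label{app}

Here $F$ is a real exponential polynomial, and time is rescaled so that $D=d/dt$. The matrix $\Hk_l(F)$ represents the form $\xi\mapsto\xi(D)^2F$ on real polynomials of degree less than $l$.

We use two standard facts. First, if $F$ has a finite limit at $+\infty$ (respectively $-\infty$), then its exponents have negative (respectively positive) real parts, apart from a possible simple exponent $0$. Second, if $\pm(\re v+\nu)>0$ for all exponents $v$ of $F$, then
\begin{equation}\label{conv}
F(t)=\pm\int_0^\infty e^{\mp\nu\tau}\big((D+\nu)F\big)(t\mp\tau)\,d\tau .
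\end{equation}
In that case, if $\Hk_l((D+\nu)F)>0$ on $\R$, then $\pm\Hk_l(F)>0$ on $\R$.

\begin{lemma}\label{A1}
Suppose $\Hk_l(F)>0$ on $\R$. Then the $l-1$ exponents with largest real part are real and simple, and lie strictly to the right of all others. The analogous statement holds for the $l-1$ exponents with smallest real part.
\end{lemma}

\begin{proof}
Let $l\ge2$, and let $\lambda$ be the largest real part of an exponent. The function $F$ is positive and $DF/F$ increases. So $DF/F\le\lambda$, since otherwise $F$ would grow too fast. Thus $e^{-\lambda t}F$ decreases to a finite limit. Hence $\lambda$ is a simple exponent, and no other exponent has real part $\lambda$. Now $\Hk_{l-1}((D-\lambda)^2F)>0$, and we conclude by induction. For the second statement, reverse time.
\end{proof}

\begin{lemma}\label{A2}
Let $F$ have order greater than $l\ge1$, and let $-\nu\in\R$ not be an exponent. Suppose that, for all $t$, $\Hk_l((D+\nu)F)$ is definite and $\Hk_l(F)$ is invertible. Then $\re v+\nu$ has the same strict sign for all exponents $v$ of $F$.
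\end{lemma}

\begin{proof}
Replacing $F$ by $\pm e^{\nu t}F$, we may assume that $\nu=0$ and that $G=\Hk_l(F)$ satisfies $\dot G>0$. The number $p$ of positive eigenvalues of $G$ is constant. Let $N_-$ and $N_+$ count, with multiplicity, the exponents with $\re v\le0$ and $\re v\ge0$.

Suppose $p\ge1$. The $p$-dimensional subspaces on which $G(t)\ge0$ form a nonempty compact set, which shrinks as $t$ decreases. So one subspace works for all $t$. It contains a polynomial $\xi\ne0$ of degree at most $l-p$.

The function $\xi(D)^2F$ is nonnegative and increasing, so it converges at $-\infty$. Hence $\xi$ vanishes at every exponent of $F$ with $\re v\le0$. By Lemma \ref{A1} applied to $DF$, at least $\min(l,N_-)$ of these exponents are distinct. Therefore $N_-\le l-p$.

In the same way, $p\le l-1$ implies $N_+\le p$. Since $N_-+N_+>l$, we cannot have $0<p<l$. So either $p=l$ and $N_-=0$, or $p=0$ and $N_+=0$.
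\end{proof}

The next lemma uses the bilinear form of the Toda equation; compare \cite{GS,KY}.

\begin{lemma}\label{A3}
Let $l\ge1$. If $\Hk_l(F)$ is definite and $H_{l+1}(F)\ne0$ on $\R$, then $\Hk_{l+1}(F)$ is definite on $\R$.
\end{lemma}

\begin{proof}
We may assume $\Hk_l(F)>0$. Sylvester's identity gives $H_{l+1}H_{l-1}=H_l^2\,D^2\ln H_l$. If $H_{l+1}<0$, then $\ln H_l$ is strictly concave. For a suitable $\lambda$, the nonzero exponential polynomial $e^{-\lambda t}H_l$ then tends to $0$ at both ends, which is impossible.
\end{proof}

Suppose now that $F$ has only real exponents $v_1\ge\dots\ge v_d$, listed with multiplicity. If $v$ has multiplicity $e$, let $\gamma$ be the coefficient of $t^{e-1}\exp(vt)/(e-1)!$ in $F$. Attach to the $e$ copies of $v$ the alternating signs $\sgn\gamma,-\sgn\gamma,\dots$. This defines $\kappa_1,\dots,\kappa_d$. If $-\nu$ is not an exponent, applying $D+\nu$ multiplies $\kappa_r$ by $\sgn(v_r+\nu)$.

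\begin{lemma}\label{A4}
Let $l\le d$. Near $+\infty$ the inertia of $\Hk_l(F)$ is given by the signs $\kappa_1,\dots,\kappa_l$. Near $-\infty$ it is given by $\kappa_{d-l+1},\dots,\kappa_d$. If $v_l>0$, then $H_l(DF)/H_l(F)\to v_1\cdots v_l$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Write $F=\frac1{2\pi i}\oint\exp(ts)R(s)\,ds$ with $R$ rational. Then
\[
H_l(F)=\frac1{l!\,(2\pi i)^l}\oint\!\cdots\!\oint\prod_{a<b}(s_a-s_b)^2\prod_{a=1}^l\exp(ts_a)R(s_a)\,ds_a .
\]
Split the integral according to the number $k_v$ of variables circling each exponent $v$. A term with $k_v>e_v$ vanishes. Indeed, every Taylor monomial of an antisymmetric function of $k_v$ variables contains a power at least $k_v-1\ge e_v$, which cancels a pole.

In the remaining terms substitute $s=v+w/t$. Up to a positive constant and a factor $1+O(1/t)$, such a term equals
\[
\prod_v\gamma_v^{k_v}\,t^{k_v(e_v-k_v)}\exp(k_vvt)\,
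\det\Big(\frac1{(e_v-1-a-b)!}\Big)_{a,b=0}^{k_v-1}.
\]
The determinant is the Wronskian at $1$ of monomials with positive coefficients and decreasing degrees. Its sign is therefore $(-1)^{k_v(k_v-1)/2}$.

At $+\infty$ the term using the $l$ largest exponents dominates, and its sign is $\kappa_1\cdots\kappa_l$. At $-\infty$ the term using the $l$ smallest dominates, and its sign is $\kappa_{d-l+1}\cdots\kappa_d$. This holds for every $l$, so Jacobi's rule gives the inertia. Replacing $F$ by $DF$ inserts the factor $s_1\cdots s_l$ in the integral, which gives the limit.
\end{proof}

\end{document}
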